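\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title{The Dold--Thom and Freudenthal theorems for wild spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HS}{H^{\mathrm{St}}}
\newcommand{\SP}{\mathrm{SP}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\inte}{int}

\begin{document}

\begin{abstract}
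We compute the homotopy groups of the infinite symmetric product of every path connected Hausdorff space. For a Peano continuum they are the Steenrod homology groups, and in general they are the direct limits of the Steenrod homology groups of the Peano subcontinua. The $n$th group is already attained by the $(n+1)$st symmetric product. We also prove Freudenthal's theorem for reduced suspensions of Hausdorff spaces which are first countable at the base point, and we compute the stable groups. The horseshoes of Corson and Hojka appear as the degree zero case of a $\varprojlim^1$ term.
\end{abstract}

\maketitle

\section{Introduction}

Two classical processes turn homotopy groups into homology theories. By Freudenthal's theorem \cite{F} the homotopy groups of the iterated reduced suspensions $\Sigma^kX$ stabilize. By the theorem of Dold and Thom \cite{DT} the homotopy groups of the infinite symmetric product $\SP X$ are the singular homology groups of $X$. Both results come with local hypotheses: the first is stated for well-pointed spaces, and the second for connected spaces of the homotopy type of a CW-complex.

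The answers change when these hypotheses are dropped. Corson and Hojka \cite{CH} showed that $\pi_1\Sigma X$ depends on the way in which path components approach the base point, and they indicated by an example that the same happens in higher dimensions. The $k$-fold reduced suspension of a convergent sequence, the \emph{$k$-dimensional Hawaiian earring}, has $\Z^{\N}$ as its $k$th homotopy group when $k\geq 2$ \cite{EK1}. Its singular homology is then nonzero in infinitely many degrees \cite{BM}.

In this article we determine what the two processes compute for such spaces. Let $\SP^kX$ be the quotient of $X^k$ by permutations of the coordinates. Adding a copy of the base point embeds $\SP^kX$ in $\SP^{k+1}X$, and $\SP X$ is the direct limit. We write $\HS_*$ for Steenrod homology with integer coefficients.

\begin{bigtheorem}\label{thmDT}
Let $(X,x)$ be a path connected Hausdorff space and let $n\geq 1$.
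\begin{enumerate}
\item The map $\pi_n(\SP^kX)\to\pi_n(\SP X)$ is bijective for $k>n$ and surjective for $k=n$.
\item There is a natural isomorphism
\[
\pi_n(\SP X)\cong\varinjlim_P\HS_n(P),
\]
where $P$ ranges over the Peano continua in $X$ containing $x$.
\end{enumerate}
In particular $\pi_n(\SP X)\cong\HS_n(X)$ for every Peano continuum $X$.
\end{bigtheorem}

There is no assumption on dimension, and none on local connectivity in positive degrees. The left side is defined by continuous maps of spheres, whereas the right side can be calculated from approximating polyhedra. For instance, the infinite symmetric product of the $k$-dimensional earring has a single nontrivial homotopy group, namely $\Z^{\N}$ in degree $k$. The passage to Peano subcontinua is necessary, as the Warsaw circle shows.

\begin{corollary}\label{cor}
Let $n\geq 1$.
\begin{enumerate}
\item Every $n$-dimensional Steenrod or \v Cech homology class of a Peano continuum $X$ is represented by an $n$-valued sphere, that is, by a map $S^n\to\SP^nX$.
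\item If $X$ is a Peano continuum then $\pi_n(\SP X)=0$ for $n>\dim X$. A based map of Peano continua which is an isomorphism on \v Cech cohomology induces a weak equivalence of infinite symmetric products.
\item If $M$ is a path connected Hausdorff commutative topological monoid, then the Hurewicz map $\pi_n(M)\to\varinjlim_P\HS_n(P)$ is split injective.
\end{enumerate}
\end{corollary}

We turn to suspensions, and recall the main notion of \cite{CH}.

\begin{definition}
A pointed space $(X,x)$ is a \textbf{horseshoe space} if some neighbourhood $U$ of $x$ contains sequences $x_n\to x$ and $y_n\to x$ such that $x_n$ can be joined to $y_n$ by a path in $X$, but by no path in $U$.
\end{definition}

For Hausdorff spaces which are first countable at $x$, Corson and Hojka proved that this condition holds exactly when $\Q$ embeds in $\pi_1\Sigma X$. Let $\pi^s_*$ denote stable homotopy, regarded as an unreduced singular homology theory on pairs, so that $\pi_0^s=H_0$. Thus $\pi^s_*(X,U)$ is the homotopy of the suspension spectrum $\Sigma^\infty(X,U)$ of the mapping cone of a CW approximation to $(X,U)$.

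\begin{bigtheorem}\label{thmF}
Let $(X,x)$ be a Hausdorff space with a basis $X=U_0\supseteq U_1\supseteq\cdots$ of open neighbourhoods of $x$. Put
\[
\Pi_i(X)=\pi_i\big(\holim_m\Sigma^\infty(X,U_m)\big),\qquad K_i(m)=\ker\big(\pi_i^s(U_m)\to\pi_i^s(X)\big).
\]
\begin{enumerate}
\item For $k\geq1$ the space $\Sigma^kX$ is $(k-1)$-connected. There are homomorphisms $\pi_{i+k}(\Sigma^kX)\to\Pi_i(X)$, compatible with suspension, which are bijective for $0\leq i\leq k-2$ and surjective for $i=k-1$.
\item There is an exact sequence
\[
0\to{\varprojlim_m}^1K_i(m)\to\Pi_i(X)\to\varprojlim_m\pi_i^s(X,U_m)\to0 .
\]
\item $(X,x)$ is a horseshoe space if and only if $\varprojlim^1K_0(m)\neq0$.
\end{enumerate}
\end{bigtheorem}

Freudenthal's theorem therefore holds for $\Sigma^kX$ in its usual range, and the groups $\varprojlim^1K_i(m)$ play the role of horseshoes in dimension $i$. In Example \ref{sausage} we calculate them for the Polish sausage of \cite{CH}.

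The closest earlier work concerns low degrees or particular spaces. Brazas and Gillespie studied infinite commutativity in the fundamental groups of topological monoids \cite{BG1}. They also proved that $\pi_1\Sigma X$ is locally free and determined when it is trivial \cite{BG2}. Eda and Kawamura showed that singular homology maps onto \v Cech homology in degree $n$ for locally $(n-1)$-connected compacta \cite{EK2}. By Corollary \ref{cor}, local connectedness suffices in every degree once multivalued maps are allowed. For the earrings, the cases $i=0,1$ of Theorem \ref{thmF} go back to \cite{EK1} and \cite{K}.

The proofs rest on one principle. A horseshoe produces a nontrivial class which has arbitrarily small representatives, but large homotopies are needed to pass between them. If instead a class breaks into small classes, and each of these breaks into smaller ones \emph{within its own support}, and so on, then the homotopies converge and the class is trivial. Infinite homotopies of this kind are familiar from \cite{EK1} and \cite{Br}. We apply them to the first possible failure of each theorem, which a Mayer--Vietoris argument shows to be decomposable in this way. For symmetric products the homotopies must stay in a single $\SP^kX$, and this is why part (1) of Theorem \ref{thmDT} comes first.

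Section \ref{Prelim} fixes notation and makes the principle precise. Theorem \ref{thmDT} and Corollary \ref{cor} are proved in Section \ref{DT}, and Theorem \ref{thmF} in Section \ref{Fr}.

\section{Notation and Preliminaries}\label{Prelim}

Let $I=[0,1]$. A \textbf{Peano continuum} is a Hausdorff continuous image of $I$, or equivalently a nonempty compact, connected, locally connected metrizable space. A finite union of Peano continua in a Hausdorff space has finitely many components, each a Peano continuum. A compact subset $K$ of an open subset $O$ of a Peano continuum is contained in a finite union of Peano continua lying in $O$: subdivide a surjective path finely and keep the pieces which meet $K$.

Points of $\SP^kY$ are written $y_1+\cdots+y_k$. We let $\SP^0Y$ be a point and $\SP^{-1}Y$ be empty. A metric on $Y$ gives the metric
\[
d\Big(\sum y_i,\sum z_i\Big)=\min_{\rho\in S_k}\max_i d(y_i,z_{\rho(i)})
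\]
on $\SP^kY$, and $\diam\SP^kY=\diam Y$. The functor $\SP^k$ preserves free homotopies. Hence a based map which is a free homotopy equivalence induces isomorphisms on the homotopy groups of $\SP^kY$, of $(\SP^kY,\SP^{k-1}Y)$ and of $\SP Y$. The inclusion $S^1\to\SP^kS^1$ is a homotopy equivalence for $k\geq1$ \cite{Mo}.

A space is \textbf{well-pointed} if the inclusion of the base point is a closed cofibration. For $p\in P$ let $\hat P$ be obtained by attaching an arc to $P$ at $p$, with its free end as base point. This space is well-pointed. If $P\subseteq X$, then a path in $X$ from $p$ to $x$ extends the inclusion to a based map $\hat P\to X$, which we call a \textbf{whiskered inclusion} of $P$. By a \textbf{cylinder} $E=E(C_0\leftarrow C\to C_1)$ we mean the reduced double mapping cylinder of two based maps between well-pointed Peano continua. It is again a well-pointed Peano continuum. When $C$ is a point it is $C_0\vee C_1$.

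We use the following properties of Steenrod homology on compact metrizable pairs; see \cite{Mi} and \cite[Chapter V]{Bre2}.

\begin{enumerate}[(S1)]
\item It satisfies the Eilenberg--Steenrod axioms and is invariant under relative homeomorphisms.
\item If $L=\varprojlim L_j$ is the limit of a sequence of compact metrizable spaces, then $\HS_n(L)\to\varprojlim\HS_n(L_j)$ is surjective. In particular Steenrod homology maps onto \v Cech homology.
\item It agrees with Borel--Moore homology. That is, it is the homology of the derived dual $\operatorname{Hom}(C^*,\Q\to\Q/\Z)$ of the complex $C^*$ which computes sheaf cohomology from the Godement resolution. So there is a natural exact sequence
\[
0\to\operatorname{Ext}(\check H^{n+1}(Y),\Z)\to\HS_n(Y)\to\operatorname{Hom}(\check H^n(Y),\Z)\to0 .
\]
\end{enumerate}

By (S3) we have $\HS_n(Y)=0$ for $n>\dim Y$. If $Y$ is a Peano continuum, then $\pi_1Y$ maps onto the fundamental group of the nerve of each finite cover by connected open sets. Thus $\check H^1(Y)$ is the direct limit of a sequence of split injections of free abelian groups, so it is free, and the reduced group $\widetilde H^{\mathrm{St}}_0(Y)$ is zero.

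\begin{definition}
A \textbf{shrinking tree} is a rooted tree in which every vertex has finitely many children, possibly none, together with the following data. Each vertex $\sigma$ has a nonempty path connected complete metric space $Y_\sigma$, and each child $\tau$ of $\sigma$ has a $1$-Lipschitz map $c_\tau:Y_\tau\to Y_\sigma$. We require that $\diam Y_\sigma\leq2^{-j}$ when $\sigma$ has depth $j\geq1$.
\end{definition}

Let $D$ be the closed unit ball of some dimension $\geq1$. Given a shrinking tree, choose for each $\sigma$ disjoint closed round balls $D_\tau\subseteq\inte D$, one for each child $\tau$ of $\sigma$. Let $a_\tau:D\to D_\tau$ be given by scaling and translation, and put $D^\sigma=D\setminus\bigcup_\tau\inte D_\tau$.

\begin{lemma}\label{fill}
Suppose that continuous maps $u_\sigma:D^\sigma\to Y_\sigma$ satisfy $u_\sigma a_\tau=c_\tau u_\tau$ on $\partial D$ whenever $\tau$ is a child of $\sigma$. Then they extend to continuous maps $\bar u_\sigma:D\to Y_\sigma$ with $\bar u_\sigma a_\tau=c_\tau\bar u_\tau$.
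\end{lemma}

\begin{proof}
Let $u^0_\sigma:D\to Y_\sigma$ be any function extending $u_\sigma$. Let $u_\sigma^{j+1}$ equal $u_\sigma$ on $D^\sigma$ and $c_\tau u_\tau^ja_\tau^{-1}$ on $D_\tau$. For $j\geq1$, the descendants of $\sigma$ which are $j$ generations down determine finitely many disjoint closed balls in $D$. Outside the interiors of these balls the functions $u_\sigma^{l}$ with $l\geq j$ coincide and are continuous. Each of the balls is sent by all these functions into one set of diameter at most $2^{-j}$. So the $u_\sigma^l$ converge uniformly, and the limit $\bar u_\sigma$ has oscillation at most $2^{-j}$ at every point, for every $j$. It is therefore continuous, and the required equation holds in the limit.
\end{proof}

\begin{lemma}\label{vanish}
Let $m\geq1$, and let $f_\sigma:S^m\to Y_\sigma$ be maps into the spaces of a shrinking tree. Suppose that each $f_\sigma$ is freely homotopic to a product in $\pi_m(Y_\sigma)$ with one factor for each child $\tau$, this factor being freely homotopic to $c_\tau f_\tau$. Then every $f_\sigma$ is nulhomotopic.
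\end{lemma}

\begin{proof}
Take $D$ of dimension $m+1$. The hypothesis provides a map $u_\sigma:D^\sigma\to Y_\sigma$ which is $f_\sigma$ on $\partial D$ and $c_\tau f_\tau a_\tau^{-1}$ on each $\partial D_\tau$. Now apply Lemma \ref{fill}.
\end{proof}

The next lemma will replace induction over the cells of a complex.

\begin{lemma}\label{decompose}
Let $(X,x)$ be a based metric Peano continuum and $\epsilon>0$. Suppose that certain based maps from well-pointed Peano continua to $X$ are called \textbf{good}, and that the following hold.
\begin{enumerate}[(a)]
\item All based maps $S^1\to X$ are good, and so are all whiskered inclusions of Peano subcontinua of diameter at most $\epsilon$.
\item If $f:Y\to X$ is good and $g:Y'\to Y$ is based, then every map which is based homotopic to $fg$ is good.
\item A map from a cylinder $E(C_0\leftarrow C\to C_1)$ is good if its restrictions to $C_0$ and $C_1$ are good.
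\end{enumerate}
Then the map $\hat X\to X$ which collapses a whisker attached at $x$ is good.
\end{lemma}

\begin{proof}
By (c), finite wedges of good maps are good. Given one whiskered inclusion $\hat P\to X$ of a Peano subcontinuum $P$, any other factors up to based homotopy through an extension $\hat P\vee S^1\to X$ of it. So if one is good then all are, and in that case we call $P$ good.

Cover $X$ by open sets $O_1,\dots,O_r$ of diameter at most $\epsilon$. We show by induction on $j$ that every Peano continuum $P\subseteq O_1\cup\dots\cup O_j$ is good. The case $j=1$ is (a). For $j>1$ put $W_0=O_1\cup\dots\cup O_{j-1}$ and $W_1=O_j$. Choose a continuous $v:P\to I$ with $\overline{\{v<1\}}\subseteq W_0$ and $\overline{\{v>0\}}\subseteq W_1$. Then choose finite unions $K,K_0,K_1$ of Peano subcontinua of $P$ such that
\begin{gather*}
\overline{\{0<v<1\}}\subseteq K\subseteq W_0\cap W_1,\\
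K\cup\overline{\{v<1\}}\subseteq K_0\subseteq W_0,\qquad K\cup\overline{\{v>0\}}\subseteq K_1\subseteq W_1 .
\end{gather*}
The components of $K_0$ are good by induction, and those of $K_1$ by (a).

Let $A\subseteq K$ be a finite set meeting every component, and for $i=0,1$ enlarge it to a finite set $A_i\subseteq K_i$ meeting every component. Form $C$ from $K$ by adding a new base point and joining it by an arc to each point of $A$. Form $C_i\supseteq C$ from $K_i$ and $A_i$ in the same way. A choice of paths in $X$ from the points of $A_0\cup A_1$ to $x$ gives maps $C_i\to X$ which agree on $C$. They define a map to $X$ from $E=E(C_0\leftarrow C\to C_1)$.

Keep one arc for each component of $K_i$, and slide the ends of the other arcs to the base point. This gives a based homotopy equivalence between $C_i$ and a wedge of circles and whiskered components of $K_i$. Hence $C_i\to X$ is good, and by (c) so is $E\to X$.

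Finally, $y\mapsto(y,v(y))$ maps $P$ continuously into
\[
(K_0\times\{0\})\cup(K\times I)\cup(K_1\times\{1\})\subseteq E,
\]
and the composite $P\to E\to X$ is the inclusion. Since $E$ is path connected, we may extend to a based map $\hat P\to E$. By (b) it follows that $P$ is good.
\end{proof}

\section{Proof of Theorem \ref{thmDT}}\label{DT}

We first reduce to Peano continua. We then prove the stability statement (1), construct the comparison map, and show that it is bijective.

\begin{lemma}\label{lifting}
Let $(X,x)$ be path connected and Hausdorff, and let $k\geq1$. Then $\pi_1X\to\pi_1\SP^kX$ is surjective. Every map from a Peano continuum to $\SP^kX$ has its image in the subspace $\SP^kP$, for some Peano continuum $P$ with $x\in P\subseteq X$.
\end{lemma}

\begin{proof}
Paths in the orbit space of a finite group acting on a Hausdorff space can be lifted \cite[Theorem II.6.2]{Bre1}. A loop at $kx$ therefore lifts to a loop at $(x,\dots,x)$, which is homotopic to a product of loops in the coordinate axes of $X^k$. This proves the first claim. For the second, the image in question is the image of a path, which we lift to $X^k$. Let $P$ be the union of the $k$ coordinate paths and of paths joining them to $x$. The map $\SP^kP\to\SP^kX$ is an embedding, being an injection from a compact space to a Hausdorff space.
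\end{proof}

A compact subset of $\SP X$ lies in some $\SP^kX$. By the lemma, $\pi_n(\SP^kX)$ and $\pi_n(\SP X)$ are the direct limits of the corresponding groups for $P$. So it suffices to prove Theorem \ref{thmDT} for Peano continua, with an isomorphism which is natural in based maps.

Write $\mathbf S^iY$ for the pair $(\SP^iY,\SP^{i-1}Y)$.

\begin{lemma}\label{cylinder}
Let $2\leq n<k$. Suppose that for every based Peano continuum $Y$ the pair $\mathbf S^iY$ is $(i-1)$-connected for $1\leq i<k$, and $\mathbf S^kY$ is $(n-1)$-connected. Then for every cylinder $E=E(C_0\leftarrow C\to C_1)$ the group $\pi_n(\mathbf S^kE)$ is generated by the $\pi_1(\SP^{k-1}E)$-translates of the images of $\pi_n(\mathbf S^kC_0)$ and $\pi_n(\mathbf S^kC_1)$.
\end{lemma}

\begin{proof}
If $Y$ is well-pointed, the fat wedge in $Y^i$ is an equivariant neighbourhood deformation retract \cite[Lemma A.4]{May}, so $\mathbf S^iY$ is a closed cofibration. Say that a closed cofibration has \emph{order at least $a$} if it is weakly equivalent to a CW pair whose relative cells have dimension at least $a$, that is, if it is $(a-1)$-connected. By the gluing lemma for weak equivalences, order is preserved by pushouts, and orders add under the product of pairs $(Y,A)\times(Z,B)=(Y\times Z,\,Y\times B\cup A\times Z)$.

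We filter $\SP^kE$ as in the bar construction \cite{Mg}. A point outside $\SP^{k-1}E$ does not involve the base point. It consists of $i$ points of $C_0$, of $i'$ points of $C_1$, and of $i_1,\dots,i_p\geq1$ points of $C$ at heights $0<t_1<\dots<t_p<1$, where $i+i'+\sum i_j=k$. Put $Z_{-1}=\SP^{k-1}E$, and let $Z_p$ be the union of $Z_{-1}$ and the points with at most $p$ such heights. Then $Z_k=\SP^kE$.

Let $\Delta^p=\{0\leq t_1\leq\dots\leq t_p\leq1\}$. The space $Z_p$ is obtained from $Z_{p-1}$ by attaching the finitely many pairs
\begin{equation}\label{strata}
\mathbf S^iC_0\times\mathbf S^{i_1}C\times\dots\times\mathbf S^{i_p}C\times\mathbf S^{i'}C_1\times(\Delta^p,\partial\Delta^p).
\end{equation}
Indeed, the evident map from their disjoint union to $(Z_p,Z_{p-1})$ is bijective off the subspaces, and all the spaces are compact Hausdorff.

If all the exponents in \eqref{strata} are less than $k$, then the pair has order at least $k\geq n+1$. The pair $\mathbf S^kC\times(\Delta^1,\partial\Delta^1)$ also has order at least $n+1$. The only others are $\mathbf S^kC_0$ and $\mathbf S^kC_1$, which have $p=0$. Put $Z'=Z_{-1}\cup\SP^kC_0\cup\SP^kC_1$. Then $(Z_k,Z')$ is $n$-connected, so $\pi_n(Z',Z_{-1})\to\pi_n(\mathbf S^kE)$ is surjective.

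Replace $\mathbf S^kC_0$ and $\mathbf S^kC_1$ by weakly equivalent relative CW-complexes with cells of dimension at least $n$. Then $\pi_n(Z',Z_{-1})$ is generated by the $\pi_1(Z_{-1})$-translates of the characteristic maps of the $n$-cells. Each of these comes from $\mathbf S^kC_0$ or $\mathbf S^kC_1$.
\end{proof}

\begin{proposition}\label{stability}
For every based Peano continuum $(X,x)$ and every $k\geq1$ the pair $\mathbf S^kX$ is $(k-1)$-connected.
\end{proposition}

\begin{proof}
We use induction on $k$, treating all $X$ at once. The case $k=1$ is path connectedness. For $k\geq2$ the pair is $1$-connected by Lemma \ref{lifting}. So let $2\leq n<k$, and suppose that $\mathbf S^kY$ is $(n-1)$-connected for all $Y$. We must show that $T(X)=\pi_n(\mathbf S^kX)$ is trivial.

Let $T_\epsilon(X)$ be the subgroup generated by the $\pi_1(\SP^{k-1}X)$-translates of the images of the groups $T(\hat P)$, under all whiskered inclusions with $\diam P\leq\epsilon$. Call $f:Y\to X$ good if $f_*T(Y)\subseteq T_\epsilon(X)$. In Lemma \ref{decompose}, condition (a) holds because $T(S^1)=0$, condition (b) is clear, and condition (c) is Lemma \ref{cylinder}. Hence
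\begin{equation}\label{small}
T(X)=T_\epsilon(X)\quad\text{for all $X$ and all $\epsilon>0$.}
\end{equation}

In order to use Lemma \ref{vanish} we pass to the homotopy fibre
\[
F(X,x)=\{(\xi,\gamma):\ \xi\in\SP^{k-1}X,\ \gamma\text{ a path in $\SP^kX$ from $kx$ to $\xi+x$}\}.
\]
Give it the maximum of the metric on $\xi$ and the uniform metric on $\gamma$. It is complete and path connected, its diameter is at most $\diam X$, and $\pi_{n-1}F(X,x)=T(X)$.

Let $p\in P\subseteq X$. A path $\lambda$ in $X$ from $p$ to $x$ and a path $\mu$ in $\SP^kX$ from $kx$ to $kp$ determine a $1$-Lipschitz map
\[
c_{\lambda,\mu}:F(P,p)\to F(X,x),\qquad(\xi,\gamma)\mapsto\big(\xi,\ \mu\ast\gamma\ast(\xi+\lambda)\big).
\]
The same formula, with $\lambda$ the whisker and $\mu=k\lambda^{-1}$, gives a homotopy equivalence from $F(P,p)$ to the homotopy fibre for $\hat P$. So the classes in the image of $T(\hat P)$, under the whiskered inclusion along $\lambda$, are freely homotopic to maps $c_{\lambda,k\lambda^{-1}}\circ g$ with $g:S^{n-1}\to F(P,p)$. Up to free homotopy, translation by an element of $\pi_1(\SP^{k-1}X)$ prefixes a fixed loop to the path coordinate, which only changes $\mu$.

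Thus \eqref{small} says that every element of $\pi_{n-1}F(X,x)$ is a finite product of classes freely homotopic to maps $c_{\lambda,\mu}\circ g$ with $\diam P\leq\epsilon$. Apply this to a given element with $\epsilon=1/2$. Then apply it to each resulting $g$, with $(P,p)$ in place of $(X,x)$ and $\epsilon=1/4$, and continue. The spaces $F(P,p)$ which occur form a shrinking tree, and Lemma \ref{vanish} shows that the given element is trivial.
\end{proof}

This proves part (1) of Theorem \ref{thmDT}. For part (2) we need multivalued maps to act on Steenrod homology. The following is a version of the transfer for weighted maps and ramified coverings \cite{D,S}.

\begin{construction}\label{trace}
Let $Z$ and $Y$ be compact metrizable and let $f:Z\to\SP^kY$ be continuous. Let $\Gamma\subseteq Z\times Y$ be a closed set with finite fibres over $Z$ which contains all $(z,y)$ such that $y$ occurs in $f(z)$. The set of these pairs is one such $\Gamma$. Let $p:\Gamma\to Z$ be the projection.

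If $V\subseteq Z$ is open and $s:p^{-1}V\to\Z$ is locally constant, then so is
\[
z\mapsto\sum_{i=1}^ks(z,y_i),\qquad\text{where }f(z)=y_1+\dots+y_k .
\]
This defines a map of sheaves $p_*\Z\to\Z$ on $Z$. Since $p$ is proper with finite fibres, its higher direct images vanish. We obtain maps of Godement complexes
\[
C^*(Y;\Z)\longrightarrow C^*(\Gamma;\Z)\xleftarrow{\ \simeq\ }C^*(Z;p_*\Z)\longrightarrow C^*(Z;\Z),
\]
the middle one being a quasi-isomorphism. Suppose that $f(Z')\subseteq\SP^kA$ for closed sets $Z'\subseteq Z$ and $A\subseteq Y$. Then this diagram maps by restriction to the one formed from $A$, $\Gamma\cap(Z'\times A)$ and $Z'$. Taking mapping cones and dualizing, we get from (S3) homomorphisms
\[
f_\#:\HS_n(Z,Z')\to\HS_n(Y,A)
\]
which commute with boundary maps. They are unchanged when $\Gamma$ is enlarged, and they are natural in $(Z,Z')$ and in $(Y,A)$. For $k=1$ we have $f_\#=f_*$. Using one $\Gamma$ for two maps $f$ and $g$ shows that $(f+g)_\#=f_\#+g_\#$. In particular, adding the base point does not change $f_\#$ in positive degrees.

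Put $h_n(Y)=\pi_n(\SP Y)$. For $n\geq1$ define
\[
\theta:h_n(Y)\to\HS_n(Y),\qquad\theta[f]=f_\#[S^n].
\]
On $\pi_n(\SP^kY)$ this is the Hurewicz map to $\HS_n(\SP^kY)$ followed by $\mathrm{id}_\#$. It is therefore a well-defined natural homomorphism, and $\theta[f]$ depends only on the free homotopy class of $f$. The fundamental class of $(D^n,S^{n-1})$ likewise defines a natural map $\theta:\pi_n(\SP Y,\SP A)\to\HS_n(Y,A)$ which commutes with boundary maps. For $Y=S^1$ the map $\theta$ is an isomorphism in all degrees.
\end{construction}

From now on Steenrod homology is reduced. For a Peano continuum both $h_0$ and $\HS_0$ are then zero, so we may regard $\theta$ as bijective in degree zero.

\begin{lemma}\label{MV}
Let $n\geq1$ and suppose that $\theta$ is bijective in degree $n-1$ for all based Peano continua. Let $E=E(C_0\leftarrow C\to C_1)$ be a cylinder.
\begin{enumerate}[(i)]
\item The group $\HS_n(E)$ is generated by $\theta h_n(E)$ and the images of $\HS_n(C_0)$ and $\HS_n(C_1)$.
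\item If $\theta:h_n(C)\to\HS_n(C)$ is surjective, then the kernel of $\theta$ on $h_n(E)$ is generated by the images of its kernels on $h_n(C_0)$ and $h_n(C_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quasifibration theorem of Dold and Thom does not require a cell structure. For a closed cofibration $A\subseteq Y$ of based, path connected, compact metrizable spaces it gives bijections
\[
\pi_j(\SP Y,\SP A)\to\pi_j(\SP(Y/A)),\qquad j\geq1;
\]
see \cite[Satz 5.4]{DT} or \cite[Section 5.2]{AGP}, applied to the mapping cylinder of the inclusion. Cut $E$ at height $1/2$ into $M_0\simeq C_0$ and $M_1\simeq C_1$. Since $M_0/C=E/M_1$, the inclusion $(M_0,C)\to(E,M_1)$ induces bijections on the relative homotopy groups of infinite symmetric products. By (S1) it also induces isomorphisms on Steenrod homology. The exact sequences of the two pairs now give a Mayer--Vietoris sequence
\[
h_n(C)\to h_n(C_0)\oplus h_n(C_1)\to h_n(E)\xrightarrow{\partial}h_{n-1}(C)\to h_{n-1}(C_0)\oplus h_{n-1}(C_1),
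\]
and $\theta$ maps it to the Mayer--Vietoris sequence in Steenrod homology.

(i) Let $z\in\HS_n(E)$ and write $\partial z=\theta w$. By injectivity in degree $n-1$, the element $w$ dies in $C_0$ and $C_1$. Hence $w=\partial y$ for some $y\in h_n(E)$. Then $\partial(z-\theta y)=0$, so $z-\theta y$ comes from $C_0$ and $C_1$.

(ii) Let $y\in h_n(E)$ with $\theta y=0$. By injectivity in degree $n-1$ we have $\partial y=0$, so $y$ is the image of a pair $(y_0,y_1)$. The pair $(\theta y_0,\theta y_1)$ comes from an element of $\HS_n(C)$, which we write as $\theta w$. Subtracting the image of $w$ from $(y_0,y_1)$ gives a pair which is killed by $\theta$ and still maps to $y$.
\end{proof}

\begin{proposition}\label{comparison}
For every based Peano continuum $X$ and every $n$, the map $\theta:h_n(X)\to\HS_n(X)$ is bijective.
\end{proposition}

\begin{proof}
We use induction on $n$, treating all $X$ at once. Let $n\geq1$ and fix $k=n+1$. By Proposition \ref{stability} we have $h_n(P)=\pi_n(\SP^kP)$ for every based Peano continuum $P$.

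\textbf{Surjectivity.} Let $H_\epsilon\subseteq\HS_n(X)$ be generated by $\theta h_n(X)$ and the images of $\HS_n(P)$, for all Peano subcontinua with $\diam P\leq\epsilon$. Call $f:Y\to X$ good if $f_*\HS_n(Y)\subseteq H_\epsilon$. The case of the circle and Lemma \ref{MV}(i) verify the hypotheses of Lemma \ref{decompose}. So $H_\epsilon=\HS_n(X)$.

Let $z\in\HS_n(X)$. Applying this conclusion repeatedly, we construct a finitely branching rooted tree with the following data. Each vertex $\sigma$ has a based Peano continuum $(P_\sigma,p_\sigma)$ and classes $z_\sigma\in\HS_n(P_\sigma)$ and $y_\sigma\in\pi_n(\SP^kP_\sigma)$. At the root we have $X$ and $z$. For a child $\tau$ of $\sigma$ we have $P_\tau\subseteq P_\sigma$, the continua at depth $j\geq1$ have diameter at most $2^{-j}$, and
\[
z_\sigma=\theta y_\sigma+\sum_\tau z_\tau\quad\text{in }\HS_n(P_\sigma).
\]
Here and below, $\tau$ runs over the children of $\sigma$. The spaces $\SP^kP_\sigma$ and their inclusions form a shrinking tree.

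Let $D$ have dimension $n$. Since $\SP^kP_\sigma$ is path connected, $y_\sigma$ has a representative $(D,\partial D)\to(\SP^kP_\sigma,kp_\sigma)$ which takes the constant value $kp_\tau$ on each $D_\tau$. Let $u_\sigma$ be its restriction to $D^\sigma$. Lemma \ref{fill} gives maps $\bar u_\sigma$, which are constant on $\partial D$ and so define classes $s_\sigma\in\pi_n(\SP^kP_\sigma)$. The map $\bar u_\sigma$ is obtained from the representative of $y_\sigma$ by inserting $\bar u_\tau$ on each $D_\tau$. Hence $\theta s_\sigma=\theta y_\sigma+\sum_\tau\theta s_\tau$. The differences $w_\sigma=z_\sigma-\theta s_\sigma$ therefore satisfy
\[
w_\sigma=\sum_\tau w_\tau\quad\text{in }\HS_n(P_\sigma).
\]

Let $L_j$ be the abstract disjoint union of the $P_\sigma$ at depth $j$, and let $L_{j+1}\to L_j$ be given by the inclusions. The last equation says that the $w_\sigma$ form an element of $\varprojlim\HS_n(L_j)$. Along each infinite branch the $P_\sigma$ shrink to a point. So $\varprojlim L_j$ is the space of infinite branches, which has dimension at most zero. By (S2) and (S3) we get $\varprojlim\HS_n(L_j)=0$. Thus every $w_\sigma$ is zero, and $z$ is in the image of $\theta$.

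\textbf{Injectivity.} Let $N(Y)$ be the kernel of $\theta$ on $h_n(Y)$. Let $N_\epsilon\subseteq N(X)$ be generated by the images of the groups $N(\hat P)$, under all whiskered inclusions with $\diam P\leq\epsilon$. Call $f:Y\to X$ good if $f_*N(Y)\subseteq N_\epsilon$. We have $N(S^1)=0$, and Lemma \ref{MV}(ii) applies by the surjectivity just proved. So Lemma \ref{decompose} gives $N(X)=N_\epsilon$.

In other words, an element of $\pi_n(\SP^kX)$ killed by $\theta$ is a finite product of classes of the following kind. Each is freely homotopic to a map $g:S^n\to\SP^kP$ with $\diam P\leq\epsilon$ and $\theta[g]=0$ \emph{in} $\HS_n(P)$. The last condition allows us to decompose $g$ again inside $P$. Doing so with $\epsilon=1/2,1/4,\dots$ produces maps into a shrinking tree of spaces $\SP^kP_\sigma$. By Lemma \ref{vanish} the original element is trivial.
\end{proof}

This completes the proof of Theorem \ref{thmDT}.

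\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thmDT} every class in $\HS_n(X)$ equals $f_\#[S^n]$ for some $f:S^n\to\SP^nX$. Together with (S2) this gives (1). Part (2) follows from (S3). For (3), take the identity element as base point. Addition defines a retraction $\SP M\to M$, so $\pi_nM\to\pi_n\SP M$ is split injective. Its composite with the isomorphism $\theta$ is the Hurewicz map, because $f_\#=f_*$ for single-valued $f$.
\end{proof}

\section{Proof of Theorem \ref{thmF}}\label{Fr}

The argument follows that of Proposition \ref{comparison}, but now the tree has a single branch, which leads to the base point. Fix $k\geq1$ and put $J=[-1,1]^k$. Then $\Sigma^kX$ is obtained from $X\times J$ by collapsing $(X\times\partial J)\cup(\{x\}\times J)$ to a point $*$. Let $q$ be the quotient map, and give $V_m=q(U_m\times J)$ the subspace topology. Each $V_m$ is path connected, and $V_0=\Sigma^kX$.

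Since $J$ is compact, every neighbourhood of $*$ contains some $V_m$. Consequently a sequence of based spheres, or of based homotopies, whose $m$th term lies in $V_m$ can be concatenated continuously. Concatenating homotopies shows that
\begin{equation}\label{limzero}
\varprojlim_m\pi_j(V_m)=0\qquad(j\geq1).
\end{equation}

\begin{lemma}\label{excision}
For $l\leq m$ the pair $(V_l,V_m)$ is $(k-1)$-connected, and the map
\[
q:(U_l,U_m)\times(J,\partial J)\to(V_l,V_m)
\]
induces isomorphisms $\pi_i^s(U_l,U_m)\cong\pi^s_{i+k}(V_l,V_m)$.
\end{lemma}

\begin{proof}
Let $N=J\setminus\frac12J$. Put $\widetilde W=(U_m\times J)\cup(U_l\times N)$ and $W=q(\widetilde W)$. These sets are open in $U_l\times J$ and in $V_l$ respectively. Radial expansion of $J$, carrying $N$ to $\partial J$, shows that the inclusions
\[
(U_m\times J)\cup(U_l\times\partial J)\subseteq\widetilde W\qquad\text{and}\qquad V_m\subseteq W
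\]
are homotopy equivalences. Excise the closed set $q^{-1}(*)$ from $(U_l\times J,\widetilde W)$, and excise $*$ from $(V_l,W)$. In both cases what remains is
\[
(U_l\setminus\{x\},\,U_m\setminus\{x\})\times(\inte J,\,N\cap\inte J).
\]
This proves the second claim.

The last pair is $(k-1)$-connected. Indeed, a relative disc of dimension less than $k$ can be perturbed so that its second coordinate misses the centre of $J$, and then pushed radially into $N$. As $V_l$ is the union of the open sets $W$ and $V_l\setminus\{*\}$, it is weakly equivalent to their homotopy pushout over their intersection. So $(V_l,W)$ is $(k-1)$-connected as well.
\end{proof}

\begin{lemma}\label{relative}
Each $V_l$ is $(k-1)$-connected. The stabilization map
\[
\pi_{i+k}(V_l,V_{l+1})\to\pi^s_{i+k}(V_l,V_{l+1})\cong\pi_i^s(U_l,U_{l+1})
\]
is bijective for $0\leq i\leq k-2$ and surjective for $i=k-1$.
\end{lemma}

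\begin{proof}
For $1\leq j<k$ the maps $\pi_jV_{m+1}\to\pi_jV_m$ are surjective by Lemma \ref{excision}. By \eqref{limzero} these groups are trivial. For $k\geq2$ the second claim now follows from the classical homotopy excision and suspension theorems \cite[Proposition 4.28 and Corollary 4.24]{H}, applied to a CW approximation of the pair. For $k=1$ it says that $\pi_1(V_l,V_{l+1})$ maps onto $H_1(V_l,V_{l+1})$, which holds because both spaces are path connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}(1)]
Let $G_i(l)$ be the $i$th homotopy group of the spectrum $\holim_{m\geq l}\Sigma^\infty(U_l,U_m)$, so that $G_i(0)=\Pi_i(X)$. This spectrum is the cofibre of
\[
\holim_m\Sigma^\infty(U_m,\emptyset)\to\Sigma^\infty(U_l,\emptyset).
\]
Its homotopy limit over $l$ is therefore trivial, and Milnor's exact sequence gives $\varprojlim_lG_i(l)=0$. There are also exact sequences
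\[
\pi^s_{i+1}(U_l,U_{l+1})\xrightarrow{\partial}G_i(l+1)\to G_i(l)\to\pi_i^s(U_l,U_{l+1})\xrightarrow{\partial}G_{i-1}(l+1).
\]
Using Lemma \ref{excision}, define $\psi$ to be the composite
\[
\pi_{i+k}(V_l)\to\pi^s_{i+k}(V_l,*)\to\pi_{i+k}\big(\holim_m\Sigma^\infty(V_l,V_m)\big)\cong G_i(l).
\]
With the usual sign conventions, $\psi$ and the maps of Lemma \ref{relative} carry the homotopy sequence of $(V_l,V_{l+1})$ to the exact sequence above. The quotient map $q$ for $k+1$ factors through $\Sigma^kX\times[-1,1]\to\Sigma^{k+1}X$, so $\psi$ is compatible with suspension.

Let $0\leq i\leq k-2$, and let $y\in\pi_{i+k}(V_l)$ satisfy $\psi y=0$. By Lemma \ref{relative} the image of $y$ in $\pi_{i+k}(V_l,V_{l+1})$ is zero. So $y$ comes from some $y'\in\pi_{i+k}(V_{l+1})$. Now $\psi y'$ is the boundary of an element of $\pi^s_{i+1}(U_l,U_{l+1})$, and by Lemma \ref{relative} this element lifts to some $w\in\pi_{i+k+1}(V_l,V_{l+1})$. Then $y'-\partial w$ maps to $y$ and is killed by $\psi$. Thus the kernels of $\psi$ form a tower of surjections, and by \eqref{limzero} they are trivial.

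Let $0\leq i\leq k-1$ and $g_l\in G_i(l)$. The image of $g_l$ in $\pi_i^s(U_l,U_{l+1})$ lifts to some $w\in\pi_{i+k}(V_l,V_{l+1})$. Its boundary $\partial w$ is trivial: by the previous paragraph if $i>0$, and by the connectivity of $V_{l+1}$ if $i=0$. So $w$ comes from some $y_l\in\pi_{i+k}(V_l)$, and
\[
g_l=\psi y_l+g_{l+1}\quad\text{in }G_i(l)
\]
for some $g_{l+1}\in G_i(l+1)$. Start from a given $g_0$ and continue indefinitely. Let $s_l\in\pi_{i+k}(V_l)$ be the infinite concatenation of fixed representatives of $y_l,y_{l+1},\dots$. Then $\psi s_l=\psi y_l+\psi s_{l+1}$. So the classes $g_l-\psi s_l$ form an element of $\varprojlim G_i(l)=0$, and $g_0=\psi s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}(2)]
By Milnor's exact sequence, $\Pi_i(X)$ maps onto $\varprojlim\pi_i^s(X,U_m)$ with kernel $\varprojlim^1\pi^s_{i+1}(X,U_m)$. The boundary map sends $\pi^s_{i+1}(X,U_m)$ onto $K_i(m)$. Its kernels are the images of $\pi^s_{i+1}(X)$, so they form a tower of surjections. Hence it induces an isomorphism on $\varprojlim^1$.
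\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}(3)]
The group $K_0(m)\subseteq H_0(U_m)$ is generated by differences of points of $U_m$ which can be joined by a path in $X$. If $(X,x)$ is not a horseshoe space, then for each $l$ there is an $m\geq l$ such that $K_0(m)\to K_0(l)$ is zero. So $\varprojlim^1K_0(m)=0$.

Suppose that $(X,x)$ is a horseshoe space. Then for some $l$ there are elements $d_m\in K_0(m)$, for all $m\geq l$, whose images in $K_0(l)$ are nonzero.

We claim that $\varprojlim K_0(m)=0$. Let $(b_m)_m$ be an element of this limit. Every path component in the support of $b_m$ contains one in the support of $b_{m+1}$. A nested sequence of path components of the $U_m$ yields, by concatenation, paths to $x$ within each of them. So $b_m$ is a multiple of $[x]$, and since it lies in $K_0(m)$ it is zero.

Assume that $\varprojlim^1K_0(m)=0$ as well. Then the map $\delta:(b_m)_m\mapsto(b_m-b_{m+1})_m$ is an automorphism of $\prod_{m\geq l}K_0(m)$. Send a sequence of integers $(n_m)_{m\geq l}$ to the $l$th coordinate of $\delta^{-1}((n_md_m)_m)$. This is a homomorphism $\prod_{m\geq l}\Z\to K_0(l)$, and it takes the $m$th unit vector to the nonzero image of $d_m$. But $K_0(l)$ is free abelian and hence slender, which means that every such homomorphism kills almost all unit vectors \cite[Chapter 13]{Fu}. This is a contradiction.
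\end{proof}

\begin{example}\label{sausage}
The \emph{Polish sausage} $X$ of \cite{CH} is obtained from the product of the Warsaw circle and $S^1$ by collapsing each circle over the limit arc to a point. Let $x$ lie over the midpoint of that arc. We may choose $U_m$, for $m\geq1$, so that its path components are an arc through $x$ and annuli indexed by $j\geq m$, whose core circles $S_j$ do not depend on $m$. Each $S_j$ is nulhomotopic in the path connected space $X$. Hence $K_i(m)\cong\bigoplus_{j\geq m}\pi_i^s(S^1)$, and $\Pi_i(X)$ contains
\[
{\varprojlim_m}^1K_i(m)\cong\prod_j\pi^s_i(S^1)\Big/\bigoplus_j\pi_i^s(S^1).
\]

Let $f_j:S^2\to\Sigma(S_j\cup\{x\})$ be the map which identifies the two poles, and let $f=f_1\ast f_2\ast\cdots$. Corson and Hojka state, without a formal proof, that such a concatenation is essential in $\Sigma X$. The class $\psi[f]\in G_1(1)$ has every coordinate equal to $\pm1$ in $\varprojlim_m H_1(U_1,U_m)=\prod_j\Z$. The kernel of $G_1(1)\to G_1(0)$ is the image of a boundary map which factors through $\pi_1^s(U_1)$, so its elements have only finitely many nonzero coordinates. Thus $\psi[f]\neq0$ in $\Pi_1(X)$. It follows that $f$ is essential in $\Sigma X$, and that all of its suspensions are essential too.
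\end{example}

\begin{thebibliography}{Bre2}

\bibitem[AGP]{AGP} M. Aguilar, S. Gitler, C. Prieto, \emph{Algebraic Topology from a Homotopical Viewpoint}, Springer, 2002.

\bibitem[BM]{BM} M. G. Barratt, J. Milnor, \emph{An example of anomalous singular homology}, Proc. Amer. Math. Soc. 13 (1962), 293--297.

\bibitem[Br]{Br} J. Brazas, \emph{Sequential $n$-connectedness and infinite factorization in higher homotopy groups}, arXiv:2103.13456.

\bibitem[BG1]{BG1} J. Brazas, P. Gillespie, \emph{Infinitary commutativity and fundamental groups of topological monoids}, Topology Appl. 317 (2022).

\bibitem[BG2]{BG2} J. Brazas, P. Gillespie, \emph{Fundamental groups of reduced suspensions are locally free}, arXiv:2211.10499.

\bibitem[Bre1]{Bre1} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem[Bre2]{Bre2} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

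\bibitem[CH]{CH} S. M. Corson, W. Hojka, \emph{The fundamental group of reduced suspensions}, arXiv:1712.08284.

\bibitem[D]{D} G. Darbo, \emph{Teoria dell'omologia in una categoria di mappe plurivalenti ponderate}, Rend. Sem. Mat. Univ. Padova 28 (1958), 188--220.

\bibitem[DT]{DT} A. Dold, R. Thom, \emph{Quasifaserungen und unendliche symmetrische Produkte}, Ann. of Math. 67 (1958), 239--281.

\bibitem[EK1]{EK1} K. Eda, K. Kawamura, \emph{Homotopy and homology groups of the $n$-dimensional Hawaiian earring}, Fund. Math. 165 (2000), 17--28.

\bibitem[EK2]{EK2} K. Eda, K. Kawamura, \emph{The surjectivity of the canonical homomorphism from singular homology to \v Cech homology}, Proc. Amer. Math. Soc. 128 (2000), 1487--1495.

\bibitem[F]{F} H. Freudenthal, \emph{\"Uber die Klassen der Sph\"arenabbildungen I}, Compositio Math. 5 (1938), 299--314.

\bibitem[Fu]{Fu} L. Fuchs, \emph{Abelian Groups}, Springer, 2015.

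\bibitem[H]{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[K]{K} K. Kawamura, \emph{Low dimensional homotopy groups of suspensions of the Hawaiian earring}, Colloq. Math. 96 (2003), 27--39.

\bibitem[May]{May} J. P. May, \emph{The Geometry of Iterated Loop Spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[Mg]{Mg} R. J. Milgram, \emph{The bar construction and abelian $H$-spaces}, Illinois J. Math. 11 (1967), 242--250.

\bibitem[Mi]{Mi} J. Milnor, \emph{On the Steenrod homology theory}, in: Novikov Conjectures, Index Theorems and Rigidity, Vol. 1, London Math. Soc. Lecture Note Ser. 226, 1995, 79--96.

\bibitem[Mo]{Mo} H. R. Morton, \emph{Symmetric products of the circle}, Proc. Cambridge Philos. Soc. 63 (1967), 349--352.

\bibitem[S]{S} L. Smith, \emph{Transfer and ramified coverings}, Math. Proc. Cambridge Philos. Soc. 93 (1983), 485--493.

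\end{thebibliography}

\end{document}
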